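\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\title{{\bf The logarithm of the derivative of a quasiconformal map in Sobolev and Besov spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem*{teor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\overline\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\maketitle

\begin{abstract}
Let $\phi$ be the principal solution of the Beltrami equation $\db f=\mu\,\partial f$. We prove that $\log\partial\phi$ and $\mu$ have comparable norms in every Besov or Triebel--Lizorkin space with $s>0$, $1<p<\infty$ and $1\le q\le\infty$. The constants depend only on the indices and on the ellipticity. As a consequence we determine the exact loss of integrability for the derivatives of quasiregular solutions when $sp<2$, and we answer a question of Prats.
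\end{abstract}

\section{Introduction}

Fix $0<k<1$ and let $\mu$ be a measurable function on $\C$ with compact support and $\|\mu\|_\infty\le k$. The solutions $f\in W^{1,2}_{\loc}(\C)$ of the Beltrami equation
\begin{equation}\label{belt}
\db f=\mu\,\partial f
\end{equation}
are the $\mu$-quasiregular maps. Exactly one of them has the form $z+O(1/z)$ at infinity. This is the principal solution $\phi$. It is a homeomorphism, and by Stoilow factorization every solution is $H\circ\phi$ with $H$ entire \cite[Chapter 5]{AIM}.

We ask how much of the smoothness of $\mu$ passes to $\partial\phi$. Throughout, $A^s_{p,q}$ stands for either the Besov space $B^s_{p,q}(\C)$ or the Triebel--Lizorkin space $F^s_{p,q}(\C)$, with
\begin{equation}\label{ind}
s>0,\qquad 1<p<\infty,\qquad 1\le q\le\infty .
\end{equation}
The Sobolev spaces are $W^{s,p}=F^s_{p,2}$. Our starting point is a result of Cruz, Mateu and Orobitg.

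\begin{teor}[{\cite[Theorem 1]{CMO}}]
If $sp>2$, $1<q<\infty$ and $\mu\in A^s_{p,q}$, then the first derivatives of every $\mu$-quasiregular map belong locally to $A^s_{p,q}$.
\end{teor}

Quantitative versions for $W^{1,p}$ are in \cite{DGW}. Regularity up to the boundary of a domain, which we do not consider, is studied in \cite{CMO,Pr2,APS}.

Without the hypothesis $sp>2$ the statement is false, already for $W^{1,2}$ \cite{CFMOZ}. Several results indicate that the logarithm of $\partial\phi$ behaves better than $\partial\phi$. It always belongs to $BMO$, by theorems of Reimann \cite{Re} and Hamilton \cite{Ha}. If $\mu\in W^{1,p}$ and $1+k<p<1+1/k$, then $\log\partial\phi\in W^{1,p}$ \cite{CFMOZ,BCO2}. That interval is the one in which all Beltrami operators of ellipticity $k$ are invertible on $L^p$ \cite{AIS}. Bais\'on, Clop and Orobitg \cite{BCO1} proved the same implication for $W^{s,2/s}$ with $1/2<s<1$. Our main theorem removes all these restrictions and includes the converse. The branch of the logarithm is specified in Section \ref{preli}.

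\begin{theorem}\label{T1}
Let $s,p,q$ satisfy \eqref{ind}. Let $\mu$ be compactly supported with $\|\mu\|_\infty\le k<1$, and let $\phi$ be the principal solution of \eqref{belt}. Then $\log\partial\phi\in A^s_{p,q}$ if and only if $\mu\in A^s_{p,q}$, and
$$
C^{-1}\|\mu\|_{A^s_{p,q}}\le\|\log\partial\phi\|_{A^s_{p,q}}\le C\,\|\mu\|_{A^s_{p,q}},
$$
where $C$ depends only on $k,s,p,q$.
\end{theorem}

No relation among $k$, $s$ and $p$ is assumed, and $\mu$ need not be continuous or in $VMO$. The estimate is linear and does not involve the size of the support.

The upper bound holds for the more general equation
\begin{equation}\label{gen}
\db f=\mu\,\partial f+\nu\,\overline{\partial f},\qquad |\mu|+|\nu|\le k,\quad \mu,\nu\text{ compactly supported}.
\end{equation}
This equation also has a unique principal solution $\phi$ \cite{AIM}. It coincides with the principal solution of \eqref{belt} for the coefficient $\mu_\phi=\db\phi/\partial\phi$, and $|\mu_\phi|\le|\mu|+|\nu|$.

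\begin{prop}\label{P1}
Let $s,p,q$ satisfy \eqref{ind} and let $\phi$ be the principal solution of \eqref{gen}. Then
$$
\|\log\partial\phi\|_{A^s_{p,q}}\le C(k,s,p,q)\,\big(\|\mu\|_{A^s_{p,q}}+\|\nu\|_{A^s_{p,q}}\big).
$$
\end{prop}

Here there is no converse, since $\nu=-\mu$ gives $\phi(z)=z$.

\medskip
\textsc{Sketch of the proof.} The arguments of \cite{CMO,BCO1} invert a Beltrami operator by means of compact commutators. We use the injectivity of $\phi$ instead. First we show that $\|\log\partial\phi\|_p\approx\|\mu_\phi\|_p$ for \emph{every} $1<p<\infty$. Together with Koebe's distortion theorem, this gives a decay estimate for the mean oscillation of $\log\partial\phi$. The error in that estimate is linear in the $L^u$ oscillation of the coefficients, with $u$ as close to $1$ as we wish. This settles the case $s<1$. For larger $s$ we linearize the identity $\db(\partial\phi)=\partial(\db\phi)$ on each square. The remainder is controlled by oscillations of lower order, which are handled by induction. The iteration of decay estimates is Campanato's method. It was used to transfer Besov and Triebel--Lizorkin regularity for the $p$-Laplace equation by Balci, Diening and Weimar \cite{BDW}.
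\qed
\medskip

We return to the derivatives themselves. For $sp\le2$ and fractional $s$, the best result we know is due to Prats.

\begin{teor}[\cite{Pr1}]
Let $\mu,\nu\in W^{s,p}$ and let $\phi$ be the principal solution of \eqref{gen}. If $sp=2$, then $\db\phi\in W^{s,r}$ for $1<r<p$. If $sp<2$ and
\begin{equation}\label{restr}
\frac1p<\frac{1-k}{1+k},
\end{equation}
then $\db\phi\in W^{s,r}$ whenever $\frac1p+\frac{k}{1+k}<\frac1r<1$.
\end{teor}

For $p=2$, for instance, \eqref{restr} means $k<1/3$. Prats asked, in the form of a conjecture, whether \eqref{restr} can be removed. This was known for $s=1$ \cite{CFMOZ,BCO2}. Proposition \ref{P1} gives a positive answer for all $s$, in both scales.

\begin{theorem}\label{T2}
Let $s,p,q$ satisfy \eqref{ind}, let $\mu,\nu\in A^s_{p,q}$, and let $\phi$ be the principal solution of \eqref{gen}. Then $\db\phi\in A^s_{r,q}$ in each of the following cases.
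\begin{enumerate}
\item $r=p$, if $sp>2$ or if $A^s_{p,q}=B^{2/p}_{p,1}$.
\item $1<r<p$, if $sp=2$ and $q<\infty$.
\item $\dfrac1p+\dfrac{k}{1+k}<\dfrac1r<1$, with no further assumption.
\end{enumerate}
If $\nu=0$, then in each case the first derivatives of every $\mu$-quasiregular map belong locally to $A^s_{r,q}$.
\end{theorem}

The first item contains the theorem of \cite{CMO}. The third is optimal for every choice of the parameters with $sp<2$, and it fails at the endpoint.

\begin{theorem}\label{T3}
Let $0<k<1$, $1<p<\infty$ and $0<s<2/p$. There is a compactly supported $\mu\in B^s_{p,1}$ with $\|\mu\|_\infty=k$ such that, for every $1<r<\infty$ with $\frac1r\le\frac1p+\frac k{1+k}$, the derivative $\partial\phi$ of the principal solution of \eqref{belt} does not belong locally to $B^s_{r,\infty}$.
\end{theorem}

Since $B^s_{p,1}\subset A^s_{p,q}$ and $A^s_{r,q}\subset B^s_{r,\infty}$, one example serves for all $q$ and both scales. It is an oscillating perturbation of the radial stretching. The radial stretching itself, used in \cite{CFMOZ} for $s=1$, tests the exponent in the limit $sp\to2$.

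Section \ref{preli} collects the tools. Section \ref{sLp} contains the $L^p$ and $BMO$ estimates for the logarithm, and Section \ref{sdecay} the decay estimates. Theorem \ref{T1} and Proposition \ref{P1} are proved in Section \ref{sT1}, and Theorems \ref{T2} and \ref{T3} in Section \ref{sT2}. Up to the end of Section \ref{sT1}, constants depend only on $k$ and on the indices involved.

\section{Preliminaries}\label{preli}

For a sequence $b=(b_j)_{j\ge0}$ of functions on $\C$, let $\|b\|_{a^s_{p,q}}$ be the norm of $(2^{js}b_j)$ in $\ell^q(L^p)$ if $A=B$, and in $L^p(\ell^q)$ if $A=F$. Thus
$$
\|g\|_{A^s_{p,q}}=\|(\varphi_j*g)\|_{a^s_{p,q}},
$$
where $(\widehat\varphi_j)_{j\ge0}$ is the usual smooth dyadic resolution of unity. For $0<\theta<1$ one has
\begin{equation}\label{power}
\big\|(|b_j|^{1/\theta})\big\|_{a^s_{p,q}}=\|b\|^{1/\theta}_{a^{\theta s}_{p/\theta,\,q/\theta}}.
\end{equation}

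Squares have sides parallel to the axes, and $\lambda Q$ is the square concentric with $Q$ whose side is $\lambda$ times that of $Q$. We write $g_Q$ for the mean of $g$ on $Q$, and $\|g\|_{u,Q}=(|Q|^{-1}\int_Q|g|^u)^{1/u}$. For integers $m\ge1$ put
$$
E^m_u(g,Q)=\inf_{\deg P<m}\|g-P\|_{u,Q},\qquad
N^m_u(g,Q)=\sum_{i=1}^{m-1}E^i_{um/i}(g,Q)^{m/i},
$$
where $P$ runs over polynomials in $z$ and $\bar z$. In particular $N^1_u=0$. Let $Q_j(x)$ be the square with centre $x$ and side $2^{-j}$. We denote by $E^m_u(g)$ the sequence of functions $x\mapsto E^m_u(g,Q_j(x))$, $j\ge0$, and similarly for $N^m_u(g)$. By Jensen's inequality,
\begin{equation}\label{top}
\|E^m_u(g,Q_j(\cdot))\|_p\le\|g\|_p,\qquad 1\le u\le p.
\end{equation}

We use the characterization of $A^s_{p,q}$ by oscillations \cite[Theorem 3.5.1]{Tr}. Assume \eqref{ind} and
\begin{equation}\label{adm}
1\le u\le p,\qquad \frac2q-\frac2u<s<m.
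\end{equation}
Then for $g\in L^p$
\begin{equation}\label{osc}
\|g\|_{A^s_{p,q}}\approx\|g\|_p+\|E^m_u(g)\|_{a^s_{p,q}},
\end{equation}
and each side is finite if the other is. In \cite{Tr} this is stated with discs and a continuous radius. The two forms are equivalent by \eqref{top} and comparison of nested sets of comparable size.

If \eqref{adm} holds and $\theta=i/m$ with $1\le i<m$, then \eqref{adm} also holds with $(\theta s,p/\theta,q/\theta,u/\theta,i)$ in place of $(s,p,q,u,m)$. Hence \eqref{power} and \eqref{osc} give
\begin{equation}\label{Nest}
\|N^m_u(g)\|_{a^s_{p,q}}\le C\sum_{\theta\in\{\frac1m,\dots,\frac{m-1}m\}}\|g\|^{1/\theta}_{A^{\theta s}_{p/\theta,\,q/\theta}}.
\end{equation}

The next lemma is the standard decay estimate for constant coefficients.

\begin{lemma}\label{Lconst}
Let $Lv=\db v-a\,\partial v-b\,\partial\bar v$, where $a,b\in\C$ and $|a|+|b|\le k$. Let $1<u<\infty$, and let $v,G_1,G_2\in L^u(Q)$ satisfy $Lv=\partial G_1+\db G_2$ as distributions in the interior of $Q$. Then, for $m\ge1$ and $0<\lambda\le1$,
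$$
E^m_u(v,\lambda Q)\le C\lambda^mE^m_u(v,Q)+C\lambda^{-2}\big(E^m_u(G_1,Q)+E^m_u(G_2,Q)\big).
$$
\end{lemma}

\begin{proof}
We may assume $Q=[-1,1]^2$ and $\lambda\le1/2$. Regard $L$ as a real $2\times2$ system. For a real linear function $\ell$ and $c\in\C$ we have $|L(c\ell)|\ge\frac12(1-k)|c||\nabla\ell|$. So the symbol of $L$ is invertible, uniformly in $a$ and $b$. By Mikhlin's theorem, $L^{-1}\partial$ and $L^{-1}\db$ are bounded on $L^u(\C)$. Moreover, the components of a solution of $Lw=0$ are annihilated by the determinant of $L$. They are therefore harmonic after a linear change of variables of bounded distortion.

Let $P,P_1,P_2$ be best approximations of degree less than $m$ to $v,G_1,G_2$ in $L^u(Q)$, and set
$$
v_1=L^{-1}\partial\big((G_1-P_1)\chi_Q\big)+L^{-1}\db\big((G_2-P_2)\chi_Q\big),\qquad v_2=v-P-v_1 .
$$
Then $\|v_1\|_u\le C(E^m_u(G_1,Q)+E^m_u(G_2,Q))$. In $Q$, the function $Lv_2$ is a polynomial of degree less than $m-1$ (zero if $m=1$). Hence the derivatives of order $m-1$ of $v_2$ solve $Lw=0$. The mean value property with a smooth kernel and integration by parts give $\sup_{\frac12Q}|\nabla^mv_2|\le C\|v_2\|_{u,Q}$. By Taylor's formula,
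$$
E^m_u(v,\lambda Q)\le C\lambda^m\|v_2\|_{u,Q}+\lambda^{-2/u}\|v_1\|_{u,Q},
$$
and $\|v_2\|_{u,Q}\le E^m_u(v,Q)+\|v_1\|_{u,Q}$.
\end{proof}

We now define the logarithm. Let $\mathsf C$ be the Cauchy transform, that is, convolution with $1/(\pi z)$, and let $B=\partial\mathsf C$ be the Beurling transform. The operator $B$ is unitary on $L^2$ and an isomorphism of $L^p$ for $1<p<\infty$. Its norm $\|B\|_p$ tends to $1$ as $p\to2$. The principal solution of \eqref{belt} is given by
$$
\phi=z+\mathsf Ch,\qquad \db\phi=h=(I-\mu B)^{-1}\mu,\qquad\partial\phi=1+Bh.
$$
If $\mu\in C_c^\infty$, then $\phi$ is a smooth diffeomorphism and $\partial\phi=e^\sigma$, where
\begin{equation}\label{ahl}
\sigma=\mathsf C(I-\mu B)^{-1}(\partial\mu)
\end{equation}
is continuous and vanishes at infinity; see \cite[Chapter V]{Ah} or \cite[Section 5.2]{AIM}.

For general $\mu$ we select the branch by holomorphic dependence, as in \cite{Ha,AIPS}. Put $w_0=1$ and $w_n=B(\mu w_{n-1})$, so that $\|w_n\|_2\le k^{n-1}\|\mu\|_2$ for $n\ge1$. For almost every $z$ the series
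$$
w(\zeta,z)=\sum_{n\ge0}\zeta^nw_n(z)
$$
converges in $|\zeta|<1/k$. The function $w(\zeta,\cdot)$ is the $\partial$-derivative of the principal solution with coefficient $\zeta\mu$.

Let $\mu_j\to\mu$ be mollifications, with corresponding functions $w_n^{(j)}$ and $w^{(j)}$. By induction and dominated convergence, $w^{(j)}_n-w_n\to0$ in $L^2$ for each $n$. Hence $\sum_n\rho^n|w_n^{(j)}-w_n|\to0$ in $L^2$ for every $\rho<1/k$. Along a subsequence, $w^{(j)}(\cdot,z)\to w(\cdot,z)$ locally uniformly for almost every $z$. The functions $w^{(j)}(\cdot,z)$ have no zeros and $w(0,z)=1$, so by Hurwitz's theorem $w(\cdot,z)$ has no zeros. We define
$$
\sigma(z)=\log\partial\phi(z)
$$
as the value at $\zeta=1$ of the holomorphic branch of $\log w(\zeta,z)$ that vanishes at $\zeta=0$.

For smooth $\mu$ this agrees with \eqref{ahl}, because \eqref{ahl} applied to $\zeta\mu$ is holomorphic in $\zeta$ and vanishes at $\zeta=0$. The construction also shows that, along the subsequence, the logarithms $\sigma_j$ associated with $\mu_j$ converge to $\sigma$ almost everywhere. For equation \eqref{gen} we apply the definition to $\mu_\phi$. From now on $\sigma$ always denotes $\log\partial\phi$.

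\section{The logarithm in $L^p$ and in $BMO$}\label{sLp}

In this section $\phi$ is the principal solution of \eqref{belt}.

\begin{lemma}\label{Lp}
For $1<p<\infty$ we have $\|\sigma\|_p\le C\|\mu\|_p$. For $1<p\le2$ we also have $\|\db\phi\|_p\le C\|\mu\|_p$.
\end{lemma}

\begin{proof}
Let $h=\db\phi$. We first prove
\begin{equation}\label{logplus}
\big\|\log^+|\partial\phi|\big\|_p\le C\|\mu\|_p .
\end{equation}

Suppose $p\le2$. We have $h=\mu+\mu Bh$ and $\|Bh\|_2\le\|\mu\|_2/(1-k)$. Considering separately $|Bh|\le1$ and $|Bh|>1$, we see that $|\mu Bh|^p\le|\mu|^p+|Bh|^2$. Since $|\mu|^2\le|\mu|^p$, we get $\|h\|_p^p\le C\|\mu\|_p^p$. Now \eqref{logplus} follows from $\log^+|1+Bh|\le|Bh|$.

Suppose $p>2$. Let $G=\{|\mu|>1/(2\|B\|_p)\}$, so that $|G|\le C\|\mu\|_p^p$, and let $\mu_1=\mu\chi_{\C\setminus G}$. The Neumann series for $h_1=(I-\mu_1B)^{-1}\mu_1$ converges in $L^2\cap L^p$, and $\|h_1\|_p\le2\|\mu\|_p$. The difference $h_2=h-h_1$ satisfies
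$$
(I-\mu B)h_2=\mu\chi_G\,(1+Bh_1).
$$
Consequently
$$
\|h_2\|_2^2\le C\int_G(1+|Bh_1|)^2\le C\big(|G|+\|Bh_1\|_p^p\big)\le C\|\mu\|_p^p .
$$
Since $(\log(1+t))^p\le Ct^2$ for $t\ge0$, we have $(\log^+|\partial\phi|)^p\le C(|Bh_1|^p+|Bh_2|^2)$. This proves \eqref{logplus}.

Now let $\rho=k^{-1/2}$. For almost every $z$, the function $\log w(\cdot,z)$ is holomorphic near $\{|\zeta|\le\rho\}$ and vanishes at $0$. In particular its real part has mean zero on $|\zeta|=\rho$. The Schwarz integral formula gives
$$
|\sigma(z)|\le\frac{\rho+1}{\rho-1}\int_0^{2\pi}\big|\log|w(\rho e^{it},z)|\big|\frac{dt}{2\pi}
=2\,\frac{\rho+1}{\rho-1}\int_0^{2\pi}\log^+|w(\rho e^{it},z)|\frac{dt}{2\pi}.
$$
We conclude by Minkowski's inequality and \eqref{logplus}, applied to the coefficients $\rho e^{it}\mu$, which are bounded by $\sqrt k$.
\end{proof}

By Lemma \ref{Lp}, the approximations $\sigma_j$ of Section \ref{preli} are bounded in every $L^p$, $1<p<\infty$. Hence they converge to $\sigma$ in $L^u_{\loc}$ for every $u<\infty$.

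Part (a) of the next lemma is known (see \cite{Re,Ha,AIPS}), and it comes out of the factorization that proves part (b).

\begin{lemma}\label{Lfact}
Let $F$ be a smooth quasiconformal diffeomorphism of $\C$ such that $\mu_F=\db F/\partial F$ satisfies $|\mu_F|\le k$. Let $S$ be a continuous logarithm of $\partial F$.
\begin{enumerate}[(a)]
\item For every square $Q$, $\ \|S-S_Q\|_{2,Q}+\|e^{S-S_Q}\|_{2,Q}\le C$.
\item Let $1<u\le2$. For every disc $D$ there is a holomorphic function $H$ on the concentric disc $\frac14D$ such that
$$
\|S-H\|_{L^u(\frac14D)}\le C\|\mu_F\|_{L^u(D)}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are invariant under translations and dilations. So it suffices to prove (a) for one square and (b) for $D=D(0,1)$. Take $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$ and $\chi=1$ on $\frac34D$. Let $\psi$ be the principal solution with coefficient $\chi\mu_F$. Then $F\circ\psi^{-1}$ is conformal on the simply connected domain $V=\psi(\frac34D)$. For a suitable holomorphic logarithm $H$ of its derivative,
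\begin{equation}\label{fact}
S=H\circ\psi+\log\partial\psi\quad\text{on }\tfrac34D .
\end{equation}
Koebe's distortion theorem gives $|H'(w)|\le4/\dist(w,\partial V)$ for $w\in V$.

(a) Let $d=\dist(\psi(0),\partial V)$. Quasiconformal maps of $\C$ are quasisymmetric \cite[Chapter 3]{AIM}, so there is $c=c(k)\in(0,3/4)$ with $\psi(D(0,c))\subset D(\psi(0),d/2)$. Thus $|H\circ\psi-H(\psi(0))|\le4$ on $D(0,c)$. By Lemma \ref{Lp}, $\|\log\partial\psi\|_2+\|\partial\psi-1\|_2\le C$. Now \eqref{fact} gives (a) for the square with centre $0$ and side $c$.

(b) Let $\delta=\|\mu_F\|_{L^u(D)}$, and fix $t=t(k)>2$ with $k\|B\|_t<1$. Lemma \ref{Lp} gives $\|\db\psi\|_u+\|\log\partial\psi\|_u\le C\delta$. The Neumann series gives $\|\db\psi\|_t\le C\delta^{u/t}$. Since $\psi-z=\mathsf C(\db\psi)$ and $\db\psi$ is supported in $D$,
$$
\|\psi-z\|_{L^u(D)}\le C\delta,\qquad\|\psi-z\|_{L^\infty(\C)}\le C\delta^{u/t}.
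$$
Hence there is $\delta_0=\delta_0(k,u)>0$ such that $|\psi-z|\le1/8$ everywhere if $\delta\le\delta_0$. In that case $V\supset\frac58D$, so $|H'|\le16$ on $\frac38D$. By \eqref{fact},
$$
|S-H|\le16|\psi-z|+|\log\partial\psi|\quad\text{on }\tfrac14D,
$$
which proves (b). If $\delta>\delta_0$, then (a) shows that (b) holds with a constant function $H$.
\end{proof}

By approximation and Fatou's lemma, part (a) extends to every principal solution:
\begin{equation}\label{bmo}
\|\sigma-\sigma_Q\|_{2,Q}+\|e^{\sigma-\sigma_Q}\|_{2,Q}\le C\qquad\text{for all squares }Q.
\end{equation}
A stopping time argument, familiar from the theory of $A_\infty$ weights, turns \eqref{bmo} into a bound for the large values of $e^\sigma$. This bound will let us treat the exponential like a function with bounded derivatives.

\begin{lemma}\label{Ltail}
Let $Q$ be a square, $c\in\C$, $\tau=\sigma-c$ and $\Lambda\ge\max(1,\|\tau\|_{1,Q})$. Then
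$$
\int_{Q\cap\{|\tau|>2\Lambda\}}|e^\tau|^2\le Ce^{16\Lambda}\int_{Q\cap\{|\tau|>\Lambda\}}|\tau| .
$$
\end{lemma}

\begin{proof}
The Calder\'on--Zygmund decomposition of $|\tau|$ on $Q$ at height $2\Lambda$ gives disjoint squares $Q_i\subset Q$ with $2\Lambda<\|\tau\|_{1,Q_i}\le8\Lambda$. They cover $Q\cap\{|\tau|>2\Lambda\}$ up to a null set. The upper bound and \eqref{bmo} give $\int_{Q_i}|e^\tau|^2\le Ce^{16\Lambda}|Q_i|$. The lower bound gives $\Lambda|Q_i|\le\int_{Q_i\cap\{|\tau|>\Lambda\}}|\tau|$. Sum over $i$.
\end{proof}

\begin{lemma}\label{Lpconv}
For $1<p<\infty$ we have $\|\mu\|_p\le C\|\sigma\|_p$.
\end{lemma}

\begin{proof}
Write $e^\sigma-1=v_1+v_2$ with $v_1=(e^\sigma-1)\chi_{\{|\sigma|\le2\}}$, and let $u=\min(p,2)$. Clearly $\|v_1\|_p\le C\|\sigma\|_p$. Since $\sigma\in L^2$, Lemma \ref{Ltail} applies with $c=0$ and $\Lambda=1$ to all large squares. It yields
$$
\|v_2\|_u^u\le C\int_{\{|\sigma|>2\}}(1+|e^\sigma|^2)\le C\int_{\{|\sigma|>1\}}|\sigma|\le C\|\sigma\|_p^p .
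$$
Now $\mu=\db\phi-\mu(e^\sigma-1)$ and $\db\phi=B^{-1}(e^\sigma-1)$. Hence $|\mu|\le\min(1,Y_1+Y_2)$, where $Y_i=|v_i|+|B^{-1}v_i|$. It follows that $|\mu|^p\le C(Y_1^p+Y_2^u)$, and we integrate.
\end{proof}

\section{Decay of oscillations}\label{sdecay}

In this section $\phi$ is the principal solution of \eqref{gen}, $Q$ is any square, $1<u\le2$ and $0<\lambda\le1$. The results of Section \ref{sLp} apply with $\mu_\phi$ in place of $\mu$. The constants do not depend on $Q$ or $\lambda$.

\begin{lemma}\label{Lfirst}
$E^1_u(\sigma,\lambda Q)\le C\lambda\,E^1_u(\sigma,Q)+C\lambda^{-2}\big(E^1_u(\mu,Q)+E^1_u(\nu,Q)\big)$.
\end{lemma}

\begin{proof}
Given constants $a,b$ with $|a|+|b|\le k$, put $\ep=|\mu_\phi-a-be^{\bar\sigma-\sigma}|$. We shall prove
\begin{equation}\label{first}
E^1_u(\sigma,\lambda Q)\le C\lambda\,E^1_u(\sigma,Q)+C\lambda^{-2}\|\ep\|_{u,Q}.
\end{equation}
The lemma follows by taking $a=\mu_Q$ and $b=\nu_Q$, because $\ep\le|\mu-a|+|\nu-b|$. For fixed $a,b$, inequality \eqref{first} involves only $\mu_\phi$ and passes to the limit under mollification of $\mu_\phi$. So we may assume that $\mu_\phi\in C_c^\infty$. After a translation and a dilation, $Q=[-1,1]^2$.

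We use the classical linear changes of variables that reduce a constant coefficient equation to the Cauchy--Riemann equation. By Brouwer's theorem on the closed unit bidisc, there are $\alpha,\beta$ in the closed unit disc with
\begin{equation}\label{ab}
\alpha=a+b\,\alpha\bar\beta,\qquad\beta=b+a\,\bar\alpha\beta .
\end{equation}
These equations force $|\alpha|,|\beta|\le k$. Let $\ell(z)=z+\alpha\bar z$ and define $F$ by
$$
\phi=F\circ\ell+\beta\,\overline{F\circ\ell}.
$$
Then $F$ is a smooth quasiconformal diffeomorphism whose distortion is bounded in terms of $k$. With $\xi=(\partial F)\circ\ell$ and $\eta=(\db F)\circ\ell$,
\begin{equation}\label{chain}
\partial\phi=\xi+\bar\alpha\eta+\beta\,\overline{(\alpha\xi+\eta)},\qquad
\db\phi=\alpha\xi+\eta+\beta\,\overline{(\xi+\bar\alpha\eta)}.
\end{equation}
The right-hand sides define a real linear automorphism of $\C^2$ which is bounded, together with its inverse, in terms of $k$. By \eqref{ab} it maps the plane $\{\eta=0\}$ onto the plane $\{(X,aX+b\bar X):X\in\C\}$. Therefore
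$$
|\eta|\le C|\db\phi-a\,\partial\phi-b\,\overline{\partial\phi}|=C\ep|\partial\phi|\le C\ep|\xi| .
$$
In other words, $\gamma=\mu_F\circ\ell$ satisfies $|\gamma|\le C\ep$.

Let $\Log$ be the principal branch. Since $|\alpha+\gamma|\le|1+\bar\alpha\gamma|$, the first identity in \eqref{chain} shows that, for a suitable continuous logarithm $S$ of $\partial F$,
$$
\sigma=S\circ\ell+\Log(1+\bar\alpha\gamma)+\Log\Big(1+\beta\,\frac{\overline{\alpha+\gamma}}{1+\bar\alpha\gamma}\,\frac{\bar\xi}{\xi}\Big).
$$
Hence $|\sigma-\Theta(S\circ\ell)|\le C|\gamma|\le C\ep$, where
$$
\Theta(w)=w+\Log(1+\beta\bar\alpha\,e^{\bar w-w}).
$$
The map $\Theta$ is a lift, under the exponential, of the homeomorphism $X\mapsto X+\beta\bar\alpha\bar X$ of $\C\setminus\{0\}$. That homeomorphism is bilipschitz for the metric $|dX|/|X|$. So $\Theta$ is a bilipschitz homeomorphism of $\C$, with constant depending only on $k$.

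The set $\ell(Q)$ contains $D=D(0,1-k)$, and $\ell(cQ)\subset\frac14D$ for $c=(1-k)/12$. Let $H$ be given by Lemma \ref{Lfact}(b) for this disc, and put $v=H\circ\ell$. We obtain
\begin{equation}\label{close}
\|\sigma-\Theta\circ v\|_{u,cQ}\le C\|\ep\|_{u,Q}.
\end{equation}
Since $\db v=\alpha\,\partial v$, Lemma \ref{Lconst} gives $E^1_u(v,\lambda Q)\le C\lambda E^1_u(v,cQ)$ for $\lambda\le c$. The same holds for $\Theta\circ v$, because $\Theta$ is bilipschitz. With \eqref{close} this proves \eqref{first} for $\lambda\le c$. For $\lambda>c$ the inequality is trivial.
\end{proof}

To reach higher orders we linearize the exponential. Put $\tau=\sigma-\sigma_Q$. For a measurable function $g$ with $|g|\le1$, define the remainder $R_g$ on $Q$ by
\begin{equation}\label{lin}
g\,e^\tau=g+g_Q\,\tau+R_g .
\end{equation}

\begin{lemma}\label{Lrem}
We have $E^1_u(R_g,Q)\le CE^1_u(\sigma,Q)$ and, for $m\ge2$,
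$$
E^m_u(R_g,Q)\le C\big(N^m_u(\sigma,Q)+N^m_u(g,Q)\big).
$$
\end{lemma}

\begin{proof}
Assume $Q=[-1,1]^2$. By \eqref{bmo} there is $\Lambda=\Lambda(k)\ge1$ with $\|\tau\|_{1,Q}\le\Lambda$. Where $|\tau|\le2\Lambda$ we have $|R_g|\le C|\tau|$. Elsewhere $|R_g|^u\le C(|\tau|^u+|e^\tau|^2)$. Lemma \ref{Ltail} then gives $\|R_g\|_{u,Q}\le C\|\tau\|_{u,Q}\le CE^1_u(\sigma,Q)$, which proves the first claim.

Let $m\ge2$ and $N=N^m_u(\sigma,Q)+N^m_u(g,Q)$. We have $R_g=\Psi(U)$, where
$$
U=(\tau,\,g-g_Q),\qquad\Psi(x,y)=(g_Q+y)(e^x-1)-g_Q\,x .
$$
Both $\Psi$ and its differential vanish at the origin. Let $P$ be the orthogonal projection of $U$, in $L^2(Q;\C^2)$, onto the polynomials of degree less than $m$. This projection is bounded from $L^1(Q)$ to $C^m(Q)$ and reproduces those polynomials. Since $U$ has mean zero, for $1\le t<\infty$ and $1\le i<m$ we get
\begin{equation}\label{proj}
\begin{gathered}
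\|U\|_{t,Q}+\sup_Q|P|\le CE^1_t(U,Q),\qquad\|U-P\|_{t,Q}\le CE^m_t(U,Q),\\
\sup_Q|\nabla^iP|\le CE^i_1(U,Q).
\end{gathered}
\end{equation}
In particular, after enlarging $\Lambda$ in terms of $k$ and $m$, we have $|P|\le\Lambda/2$ on $Q$.

By the chain rule, $|\nabla^m(\Psi\circ P)|$ is at most a constant times a sum of products $\prod_l|\nabla^{i_l}P|$ with $\sum_li_l=m$. Here $1\le i_l<m$, because $\nabla^mP=0$. By Young's inequality each product is at most $\sum_l|\nabla^{i_l}P|^{m/i_l}$. Taylor's formula and \eqref{proj} give
\begin{equation}\label{poly}
E^m_u(\Psi\circ P,Q)\le CN .
\end{equation}

It remains to compare $\Psi(U)$ with $\Psi(P)$. Let $Z=(|U|+|P|)\,|U-P|$.
\begin{itemize}
\item Where $|\tau|\le2\Lambda$, both $U$ and $P$ are bounded, so $|\Psi(U)-\Psi(P)|\le CZ$.
\item Where $|\tau|>\Lambda$, we have $|U-P|\ge|\tau|/2$, so $1\le|\tau|\le2Z$.
\item Where $|\tau|>2\Lambda$, it follows that $|\Psi(U)-\Psi(P)|^u\le C(Z^u+|e^\tau|^2)$.
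\end{itemize}
By Lemma \ref{Ltail} and the second item, $\int_{Q\cap\{|\tau|>2\Lambda\}}|e^\tau|^2\le C\int_QZ^u$. We now use H\"older's inequality, \eqref{proj}, the trivial bound $E^m_t\le E^{m-1}_t$ and Young's inequality:
$$
\|\Psi(U)-\Psi(P)\|_{u,Q}\le C\|Z\|_{u,Q}\le C\,E^1_{um}(U,Q)\,E^{m-1}_{um/(m-1)}(U,Q)\le CN .
$$
Together with \eqref{poly} this proves the lemma.
\end{proof}

The direct and converse estimates can now be written in a single form. For the pair $(\mu,\nu)$, norms and oscillations mean the sum over the two components.

\begin{lemma}\label{Ldecay}
Let either
\begin{enumerate}[(i)]
\item $v=\sigma$ and $d=(\mu,\nu)$, or
\item $\nu=0$, $v=\mu$ and $d=\sigma$.
\end{enumerate}
Then for every $m\ge1$
$$
E^m_u(v,\lambda Q)\le C\lambda^mE^m_u(v,Q)+C\lambda^{-2}\big(E^m_u(d,Q)+N^m_u(d,Q)+N^m_u(v,Q)\big).
$$
\end{lemma}

\begin{proof}
Divide the distributional identity $\db(\partial\phi)=\partial(\db\phi)$ by the constant $e^{\sigma_Q}$. We get
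$$
\db e^\tau=\partial\big(\mu e^\tau+\omega\,\nu e^{\bar\tau}\big),\qquad\omega=e^{\overline{\sigma_Q}-\sigma_Q},\quad|\omega|=1 .
$$
Insert \eqref{lin} with $g=1$, $g=\mu$ and $g=\bar\nu$. In the interior of $Q$,
\begin{equation}\label{lineq}
\db\tau-\mu_Q\,\partial\tau-\omega\nu_Q\,\partial\bar\tau
=\partial\big(\mu+\omega\nu+R_\mu+\omega\overline{R_{\bar\nu}}\big)-\db R_1 .
\end{equation}
In case (i), the claim for $m=1$ is Lemma \ref{Lfirst}. For $m\ge2$ it follows from \eqref{lineq} and Lemmas \ref{Lconst} and \ref{Lrem}.

In case (ii), \eqref{lineq} reads
$$
\partial\mu=\db(\tau+R_1)-\partial(\mu_Q\tau+R_\mu).
$$
Take complex conjugates and apply Lemma \ref{Lconst} to $\bar\mu$ with $L=\db$. Lemma \ref{Lrem} then gives the claim for every $m\ge1$.
\end{proof}

\section{Proof of Theorem \ref{T1} and Proposition \ref{P1}}\label{sT1}

Let $(v,d)$ be either of the pairs in Lemma \ref{Ldecay}. Both results follow once we prove
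\begin{equation}\label{goal}
\|v\|_{A^s_{p,q}}\le C\|d\|_{A^s_{p,q}}
\end{equation}
whenever the right-hand side is finite. By Lemmas \ref{Lp} and \ref{Lpconv} we already know that $\|v\|_p\le C\|d\|_p$.

We need the following inequality of Gagliardo--Nirenberg type:
\begin{equation}\label{GN}
\|d\|^{1/\theta}_{A^{\theta s}_{p/\theta,\,q/\theta}}\le C\|d\|_{A^s_{p,q}},\qquad0<\theta<1 .
\end{equation}
In case (i) the functions $\varphi_j*d$ are uniformly bounded. Thus $|\varphi_j*d|^{1/\theta}\le C|\varphi_j*d|$, and \eqref{GN} follows from \eqref{power}. In case (ii) the same argument covers the terms $j\ge1$, because $\varphi_j$ then has mean zero and $\|\sigma\|_{BMO}\le C$ by \eqref{bmo}. For the term $j=0$, Lemmas \ref{Lp} and \ref{Lpconv} give
$$
\|\varphi_0*\sigma\|_{p/\theta}\le C\|\mu\|_{p/\theta}\le C\|\mu\|_p^\theta\le C\|\sigma\|_p^\theta .
$$

We prove by induction on $m\ge1$ that \eqref{goal} holds for all indices satisfying \eqref{ind} with $s<m$. Fix such indices. Choose $u\in(1,\min(p,2)]$ so close to $1$ that \eqref{adm} holds, which is possible because $q\ge1$ and $s>0$. Consider the sequence
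$$
b=E^m_u(d)+N^m_u(d)+N^m_u(v).
$$
We claim that
\begin{equation}\label{best}
\|b\|_{a^s_{p,q}}\le C\|d\|_{A^s_{p,q}} .
\end{equation}
The first term is controlled by \eqref{osc}. If $m=1$ the other two vanish. If $m\ge2$ and $\theta=i/m$ with $1\le i<m$, then $\theta s<m-1$. The induction hypothesis and \eqref{GN} give
$$
\|v\|^{1/\theta}_{A^{\theta s}_{p/\theta,\,q/\theta}}\le C\|d\|^{1/\theta}_{A^{\theta s}_{p/\theta,\,q/\theta}}\le C\|d\|_{A^s_{p,q}} .
$$
Now \eqref{best} follows from \eqref{Nest}.

Let $e_j(x)=E^m_u(v,Q_j(x))$. Apply Lemma \ref{Ldecay} with $\lambda=2^{-n}$, where $n$ is fixed so large that $C\lambda^{m-s}\le1/2$. For all $x$ and all $j\ge0$,
$$
2^{(j+n)s}e_{j+n}(x)\le\tfrac12\,2^{js}e_j(x)+C\,2^{js}b_j(x).
$$
Let $T_J$ be the $a^s_{p,q}$ norm of the truncated sequence $(e_0,\dots,e_J,0,0,\dots)$. It is finite by \eqref{top}. Using \eqref{top} for the first $n$ terms and the last inequality for the others, we obtain
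$$
T_J\le C\|v\|_p+\tfrac12T_J+C\|b\|_{a^s_{p,q}} .
$$
Absorb $\frac12T_J$ and let $J\to\infty$. By \eqref{best}, $\|E^m_u(v)\|_{a^s_{p,q}}\le C\|d\|_{A^s_{p,q}}$. Then \eqref{osc} gives \eqref{goal}. This completes both the case $m=1$ and the inductive step.
\qed

\section{Proof of Theorems \ref{T2} and \ref{T3}}\label{sT2}

\begin{proof}[Proof of Theorem \ref{T2}]
By Proposition \ref{P1}, $\sigma\in A^s_{p,q}$. Define $t\in(1,\infty]$ by $1/r=1/p+1/t$. We first check that $\partial\phi\in L^t_{\loc}$ in each case.
\begin{enumerate}
\item Here $t=\infty$, and $\sigma$ is bounded because $A^s_{p,q}\subset L^\infty$.
\item Here $t<\infty$. The space $A^s_{p,q}$ embeds in $BMO$ and contains $C_c^\infty$ as a dense subspace. So $\sigma$ is the sum of a bounded function and a function of arbitrarily small $BMO$ norm. The John--Nirenberg inequality gives $e^{|\sigma|}\in L^t_{\loc}$.
\item Here $t<1+1/k$. Astala's theorem \cite{As} states that a quasiconformal map with $|\mu_\phi|\le k$ belongs to $W^{1,t}_{\loc}$ for all such $t$.
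\end{enumerate}

Fix an integer $m>s$ and $u\in(1,\min(r,2)]$ satisfying \eqref{adm}. By \eqref{osc} and \eqref{best}, the sequence
$$
b'=\sum_{g\in\{\sigma,\mu,\nu\}}\big(E^m_u(g)+N^m_u(g)\big)
$$
has finite $a^s_{p,q}$ norm. Let $h=\db\phi=\mu e^\sigma+\overline{\bar\nu e^\sigma}$. On a square $Q$, \eqref{lin} gives $ge^\sigma=e^{\sigma_Q}(g+g_Q\tau+R_g)$. By Jensen's inequality, $|e^{\sigma_Q}|\le\|\partial\phi\|_{1,Q}$. Hence Lemma \ref{Lrem} yields
$$
E^m_u(h,Q_j(x))\le C\,\|\partial\phi\|_{1,Q_j(x)}\;b'_j(x).
$$
The left-hand side vanishes unless $Q_j(x)$ meets the compact support of $h$, and all such squares lie in a fixed disc $D$. Therefore
$$
E^m_u(h,Q_j(x))\le C\,M(\chi_D\,\partial\phi)(x)\;b'_j(x),
$$
where $M$ is the Hardy--Littlewood maximal operator. Since $M(\chi_D\partial\phi)\in L^t$, H\"older's inequality shows that $E^m_u(h)$ has finite $a^s_{r,q}$ norm. Also $h\in L^r$, because $|h|\le\chi_D|\partial\phi|$ and $r<t$. By \eqref{osc}, $h\in A^s_{r,q}$.

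Finally let $\nu=0$ and $f=H\circ\phi$ with $H$ entire. Let $\chi\in C_c^\infty$. By interior regularity for the elliptic operator $\db$, the function $\chi\phi$ belongs to $A^{s+1}_{r,q}\cap L^\infty$. This space is a Banach algebra \cite[4.6.4]{RS}, so the power series of $H(\chi\phi)-H(0)$ converges in it. Thus $f$ belongs locally to $A^{s+1}_{r,q}$, and its first derivatives belong locally to $A^s_{r,q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Note that $s<2$. For $j\ge1$ put
$$
\rho_j=\exp(-4^j),\qquad\delta_j=\rho_j^{2/(sp)},\qquad c_j=\tfrac k2\,j^{-2}4^{-j/p},
$$
$$
\ep_j(t)=c_j(\rho_j/t)^{2/p}=c_j\,\delta_j^s\,t^{-2/p}.
$$
Since $sp<2$, the ratio $\delta_j/\rho_j$ is less than $1$ and tends to $0$ doubly exponentially.

The intervals $[\rho_j,\sqrt{\rho_j}]$ are disjoint and lie in $(0,1/2)$. Take smooth functions $0\le\chi_j\le1$ supported in them, equal to $1$ on $[2\rho_j,\sqrt{\rho_j}/2]$, with $|\chi_j^{(i)}(t)|\le Ct^{-i}$ for $i\le2$. Take also a smooth $0\le\chi\le1$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Define
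$$
\eta_j(t)=\chi_j(t)\,\ep_j(t)\,\big(1+\cos(t/\delta_j)\big),\qquad
\kappa=k\chi-\sum_j\eta_j,\qquad
\mu(z)=-\kappa(|z|)\,\frac z{\bar z}.
$$
Then $0\le\kappa\le k$ and $\|\mu\|_\infty=k$.

\emph{The coefficient belongs to $B^s_{p,1}$.} We use the interpolation inequality
$$
\|g\|_{B^s_{p,1}}\le C\|g\|_p^{1-s/2}\|g\|_{W^{2,p}}^{s/2}.
$$
The function $\chi(|z|)z/\bar z$ equals $\sum_{n\ge0}G(2^nz)$ with $G(z)=(\chi(|z|)-\chi(2|z|))z/\bar z\in C_c^\infty$. The $n$-th term has norm at most $C2^{n(s-2/p)}$, which is summable. Next let $g_j(z)=\eta_j(|z|)z/\bar z$. For $i\le2$ we have $|\nabla^ig_j|\le Cc_j\delta_j^{s-i}|z|^{-2/p}$ on the support of $g_j$, so
$$
\|\nabla^ig_j\|_p\le Cc_j\,\delta_j^{s-i}\,4^{j/p}\le Cj^{-2}\delta_j^{s-i}.
$$
Hence $\|g_j\|_{B^s_{p,1}}\le Cj^{-2}$, and $\mu\in B^s_{p,1}$.

\emph{The principal solution.} A direct computation shows that
$$
\phi(z)=zV(|z|),\qquad V(t)=\exp\int_t^\infty\frac{2\kappa(y)}{1+\kappa(y)}\,\frac{dy}y,\qquad\partial\phi=\frac{V}{1+\kappa}.
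$$
Since $\sum_j\int\eta_j(y)\,dy/y\le C\sum_jc_j<\infty$, we have $V(t)\approx t^{-2k/(1+k)}$ for $0<t\le1$. In particular $\phi$ is indeed in $W^{1,2}_{\loc}$.

\emph{Second differences.} Let $\Delta_jg(z)=g(z+\delta_j)+g(z-\delta_j)-2g(z)$. If $\partial\phi$ belonged locally to $B^s_{r,\infty}$, then, since $0<s<2$,
\begin{equation}\label{contra}
\sup_j\ \delta_j^{-s}\|\Delta_j\partial\phi\|_{L^r(D(0,1))}<\infty .
\end{equation}
By H\"older's inequality it suffices to disprove \eqref{contra} when $1<r<p$ and $\frac1r\le\frac1p+\frac k{1+k}$.

Let $z=te^{i\vartheta}$ with $4\rho_j\le t\le\sqrt{\rho_j}/4$, and write $\ep=\ep_j(t)$ and $\delta=\delta_j$. As $j\to\infty$ we have, uniformly in this annulus,
$$
\ep\to0,\qquad\frac\delta t\to0,\qquad\frac{\delta^2}{\ep\,t^2}\le\frac{\delta_j^2}{c_j\,\rho_j^2}\to0 .
$$
Within distance $\delta$ of $z$ we have $|V'|\le CV/t$, $|V''|\le CV\big(t^{-2}+\ep/(t\delta)\big)$ and
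$$
\partial\phi=\frac V{1+k}+\frac{V\eta_j}{(1+k)^2}+O(\ep^2V).
$$
The second difference of the first term is $O\big(V(\delta^2/t^2+\ep\delta/t)\big)=o(\ep V)$. In the second term, $V$ and $\ep_j$ change by factors $1+o(1)$ between $z$ and $z\pm\delta$, while $|z\pm\delta|=t\pm\delta\cos\vartheta+o(\delta)$. Therefore
$$
\Delta_j\partial\phi(z)=\frac{2\ep V(t)}{(1+k)^2}\Big[\cos(t/\delta)\big(\cos(\cos\vartheta)-1\big)+o(1)\Big].
$$
For large $j$, the set where $|\cos(t/\delta)|\ge1/2$ and $|\cos\vartheta|\ge1/2$ fills a fixed proportion of each dyadic annulus in our region. On that set, for some $c>0$ independent of $j$,
$$
|\Delta_j\partial\phi(z)|\ge c\,c_j\,\delta_j^s\,t^{-\frac2p-\frac{2k}{1+k}}\ge c\,c_j\,\delta_j^s\,t^{-2/r}.
$$
The number of dyadic annuli in the region is comparable to $4^j$. Hence
$$
\delta_j^{-s}\|\Delta_j\partial\phi\|_{L^r(D(0,1))}\ge c\,j^{-2}\,4^{j(1/r-1/p)}\longrightarrow\infty,
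$$
and \eqref{contra} fails.
\end{proof}

\end{document}
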